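\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

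\begin{document}
\title[Stable irrationality and coherent systems]{Stable irrationality of moduli spaces of coherent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli space of coherent systems of type $(n,d,n)$ with fixed very general determinant on a very general curve of genus $g<d$, for large values of the stability parameter. This space is unirational, and it is rational if $n$ and $d$ are coprime. We prove that it is not stably rational if $n$ and $d$ are divisible by a prime power $q$ with $d\le qg-c(q)$, where $c(q)$ is an explicit constant. For Brill--Noether loci of bundles of prime rank $n$ with $n$ sections, this settles the rationality problem for the generically generated component in all degrees $g<d<ng$, up to a number of exceptions bounded independently of $g$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
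Let $X$ be a smooth complex projective curve of genus $g$. A {\it coherent system of type $(n,d,k)$} on $X$ is a vector bundle $E$ of rank $n$ and degree $d$ together with a $k$-dimensional space $V$ of sections. It is {\it $\alpha$-stable} if the quantity $(d+\alpha k)/n$ becomes strictly smaller on passing to any proper subsystem. We write $G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable coherent systems. If $k\ge n$, this space does not depend on $\alpha$ once $\alpha$ is large, and it is then called $G_L(n,d,k)$. Replacing $d$ by a line bundle $N$ of degree $d$ in either notation means that we impose $\det E\simeq N$.

For $g=1$, Lange and Newstead \cite{ln} proved that the non-empty moduli spaces are smooth and irreducible and that their birational type does not vary with $\alpha$. In \cite{ln2} they took up the problem of identifying this type. They showed that the spaces $G(\alpha;n,N,k)$ are rational under various coprimality hypotheses, and that in general they are fibred in unirational varieties over a projective space. The picture in higher genus is similar. King and Schofield \cite{ks} proved rationality for bundles with fixed determinant and coprime rank and degree, and Hoffmann \cite{ho} extended their method to bundles with extra structure. The basic question is whether coprimality is really necessary.

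In this paper we show that it is, for coherent systems with $k=n$. Here the theorem of \cite{ln} has a counterpart on every curve: for $2\le n<d$, the space $G_L(n,d,n)$ is smooth and irreducible \cite[Theorem 5.6]{bgn}. If $g\ge2$, $g<d\le ng$ and $N$ is general, then $G_L(n,N,n)$ is birational to a component of a Brill--Noether locus, of codimension $n(ng-d)$ in the moduli space of stable bundles with determinant $N$.

We need two pieces of notation. For a unirational variety $Z$, let $\iota(Z)$ be the greatest common divisor of the degrees of the closed points of the generic fibres of all dominant rational maps $\PP^m\dashrightarrow Z$. This is a stable birational invariant, and it equals $1$ if $Z$ is stably rational or retract rational. For a prime power $q=p^r$, put
$$
c(q)=\begin{cases} p^3-2p&\mbox{if } r=1,\\ q^2-2q&\mbox{if } r\ge2.\end{cases}
$$

\begin{main}
Suppose $2\le g<d$ and $2\le n<d$, and put $h=\gcd(n,d)$. Let $(X,N)$ be a very general pair consisting of a curve of genus $g$ and a line bundle of degree $d$. Then
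\begin{itemize}
\item[(i)] $G_L(n,N,n)$ is irreducible and unirational of dimension $n(d-n)+1-g$, and $\iota(G_L(n,N,n))$ divides $h$;
\item[(ii)] if $h=1$, then $G_L(n,N,n)$ is rational;
\item[(iii)] if $h$ is divisible by a prime power $q=p^r$ such that
$$
d\le qg-c(q),
$$
then $p$ divides $\iota(G_L(n,N,n))$. In particular $G_L(n,N,n)$ is neither stably rational nor retract rational.
\end{itemize}
\end{main}

Thus, for $n$ prime and $g<d\le ng-n^3+2n$, the moduli space is rational if and only if $n$ does not divide $d$. In rank $2$ the range is $g<d\le 2g-4$, and the first irrational case is a fourfold attached to a curve of genus $5$. Parts (i) and (ii) follow quickly from known results, and the new part is (iii). We know of no published example of a moduli space of coherent systems on a curve which is unirational but not stably rational.

The proof uses the Brauer class which obstructs the existence of a universal family. This class is ramified on a compactification of the moduli space, so it is not an invariant of the kind found by Artin and Mumford \cite{am}. However, it is split by every point at which $V\otimes\cO\ra E$ drops rank. It can therefore ramify only where some divisor of $|N|$ has a particular kind of Galois symmetry. We construct a degeneration of $(X,N)$ and a field of Puiseux series over which no such divisor exists, although the Brauer class takes a non-zero value. The degenerate curve consists of a covering of $\PP^1$ with abelian monodromy and of tails, all but at most one of which are elliptic curves.

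Several of the ingredients have a history. Bolognesi and Brivio \cite{bb} described coherent systems of type $(n,ng,n)$ by configurations of points, and we use the same description. Part (ii) rests on a theorem of Florence \cite{fl}. Twisted configuration spaces which are irrational over a non-closed field were found by Florence and Reichstein \cite{fr}; in our situation such a statement concerns the generic fibre of the map to $|N|$, and does not decide the rationality of the total space over $\CC$. The idea that a multiple of the class of a generic crossed product can be unramified is due to Saltman \cite{sa}. The use of a degeneration follows Voisin \cite{vo} and Colliot-Th\'el\`ene and Pirutka \cite{ctp}, although we need neither their specialisation theorems nor a degenerate moduli space.

Section 2 contains preliminaries. In section 3 we describe the moduli space and prove (i) and (ii) (Proposition \ref{basic}). Section 4 gives a criterion for irrationality (Proposition \ref{crit}). We verify it for $d=g+1$ in section 5 and pass to the other degrees in section 6, where (iii) is proved (Theorem \ref{thm}). Section 7 deals with Brill--Noether loci and other values of $\alpha$, and section 8 with rank $2$. The method does not reach elliptic curves, or the moduli spaces of bundles themselves; the reason is explained in Remark \ref{limit}.

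\section{Preliminaries}

\noindent
All fields have characteristic $0$. The letter $K$ denotes an algebraically closed field containing $\CC$.

We first comment on $\iota(Z)$. A closed point of degree $e$ of the generic fibre of $\PP^m\dashrightarrow Z$ is the same thing as a subvariety of the domain of definition which is generically finite of degree $e$ over $Z$. Multiplying by $\PP^a$ in one direction, and restricting over $Z\times\{\mbox{general point}\}$ in the other, gives $\iota(Z\times\PP^a)=\iota(Z)$. Spreading out and specialising shows that $\iota(Z)$ is unchanged by an extension of algebraically closed ground fields.

We use the following standard facts on Brauer groups (see \cite{gs}).
\begin{itemize}
\item[(B1)] A class $\eta\in\Br F((z))$ has a residue, which is a continuous character $\chi:\Gal(\Fb/F)\ra\QQ/\ZZ$. Over a finite extension of $F((z))$ with ramification index $e$ and residue field $F_1$, the residue of $\eta$ is the restriction of $e\chi$ to $\Gal(\Fb/F_1)$.
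\item[(B2)] A class in $\Br F(x)$ whose residues at all closed points of $\bA^1_F$ vanish comes from $\Br F$.
\item[(B3)] The maps from $\Br F$ to $\Br F(x)$ and to $\Br F((z))$ are injective. The Brauer group of a smooth variety injects into that of its function field.
\item[(B4)] If $W$ is smooth, projective and geometrically integral over $F$, the kernel of $\Br F\ra\Br F(W)$ is isomorphic to the cokernel of $\Pic W\ra(\Pic W_{\Fb})^{\Gal(\Fb/F)}$.
\end{itemize}
We say that a reduced divisor $D$ on a curve over $F$ {\it splits} $\xi\in\Br F$ if $\xi$ vanishes over the residue field of every point of $D$.

For $F\supset K$, put
$$
F\{\!\{t\}\!\}=\bigcup_{m\ge1}F((t^{1/m})).
$$
By the theorem of Puiseux, an algebraic closure of this field is the union of the $F_1\{\!\{t\}\!\}$ over the finite extensions $F_1$ of $F$. Hence $K\{\!\{t\}\!\}$ is algebraically closed, and the absolute Galois group of $F\{\!\{t\}\!\}$ is $\Gal(\Fb/F)$, acting on coefficients. By (B3), $\Br F$ injects into $\Br F\{\!\{t\}\!\}$.

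The next two lemmas supply the Brauer classes we need. The first is the usual generic crossed product (compare \cite{sa}).

\begin{lemma}\label{cross}
Let $L/F_0$ be a finite Galois extension with group $H$. There is an extension $F$ of $F_0$ such that $L\otimes_{F_0}F$ is a field and splits an element of order $|H|$ in $\Br F$.
\end{lemma}

\begin{proof}
Let $I\subset\ZZ[H]$ be the augmentation ideal and $M$ the kernel of a surjection onto $I$ from a free $\ZZ[H]$-module of finite rank. Then
$$
H^2(H,M)\simeq H^1(H,I)\simeq\ZZ/|H|.
$$
Let $H$ act on the group algebra $L[M]$ through its actions on $L$ and $M$. Let $L(M)$ be the field of fractions and $F=L(M)^H$, so that $L\otimes_{F_0}F=L(M)$. The ring $L[M]$ is factorial and its group of units is $L^*\times M$. Hence $L(M)^*/(L^*\times M)$ is a permutation module, and its $H^1$ vanishes. It follows that $H^2(H,M)$ injects into $H^2(H,L(M)^*)$, which is the subgroup of $\Br F$ split by $L(M)$.
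\end{proof}

\begin{lemma}\label{split}
Let $F\supset\CC$ and let $\xi\in\Br F$ have index dividing $q$. Let $T\ra\PP^1$ be a covering of degree $q$, where $T$ is a smooth connected complex curve. There is an extension $F_1$ of $F$ such that $\Br F\ra\Br F_1$ is injective and the fibre of $T$ over some point of $\PP^1(F_1)$ is reduced and splits $\xi$.
\end{lemma}

\begin{proof}
Let $D$ be the generic fibre of $T_F\ra\PP^1_F$. This is a single point of degree $q$ over $F(z)$. Let $P$ be the Severi--Brauer variety of dimension $q-1$ and class $\xi$ over $F(z)$, and let $W$ be the $F(z)$-variety of maps $D\ra P$. Geometrically $W$ is $(\PP^{q-1})^q$, and the Galois group permutes the factors transitively. The invariant part of its geometric Picard group is therefore generated by $\cO(1,\ldots,1)$. This is the class of the divisor of linearly dependent $q$-tuples, which is defined over $F(z)$. By (B3) and (B4), $\Br F$ injects into the Brauer group of the function field $F_1$ of $W$. Over $F_1$ there is a map $D\ra P$, so $D$ splits $\xi$.
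\end{proof}

\section{The moduli spaces $G_L(n,N,n)$}

\noindent
Suppose $2\le n<d$. Let $X$ be a smooth curve over $K$ and $N$ a line bundle of degree $d$ such that $|N|$ has a reduced member. Let $S(n,N)$ be the variety of pairs $(D,v)$, where $D\in|N|$ is reduced and $v:D\ra\PP^{n-1}$ is a map whose values at any $n$ points of $D$ are linearly independent. The group $\PGL_n$ acts on $S(n,N)$. On the \'etale covering obtained by ordering the points of $D$, the first $n+1$ values of $v$ form a projective frame. Hence there is a quotient
$$
U(n,N)=S(n,N)/\PGL_n,
$$
over which $S(n,N)$ is a principal bundle. We denote by $b\in\Br U(n,N)$ the class of the associated $\PP^{n-1}$-bundle. A point $u\in U(n,N)(F)$ thus determines a reduced divisor $D_u\in|N|(F)$ and a class $b(u)\in\Br F$.

\begin{lemma}\label{points}
Let $F\supset K$.
\begin{itemize}
\item[(i)] For every $u\in U(n,N)(F)$, the divisor $D_u$ splits $b(u)$.
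\item[(ii)] Suppose that $\xi\in\Br F$ has index dividing $n$ and that a reduced divisor $D\in|N|(F)$ splits $\xi$. Then the $F$-points $u$ with $D_u=D$ and $b(u)=\xi$ are Zariski dense in the fibre of $U(n,N)_F$ over $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The map $v$ descends to a morphism from $D_u$ to the Severi--Brauer variety of $u$. This variety therefore has a point over the residue field of each point of $D_u$.

(ii): Let $P$ be a Severi--Brauer variety of dimension $n-1$ and class $\xi$. The variety of maps $D\ra P$ is a product of Weil restrictions of projective spaces, since $D$ splits $\xi$. It is therefore rational over $F$. The open set of maps in linearly general position surjects onto the fibre in question, and its $F$-points give points $u$ with $b(u)=\xi$.
\end{proof}

\begin{proposition}\label{basic}
Let $X$ be a complex curve of genus $g$, $2\le g<d$, and let $N\in\Pic^d(X)$ be general. Put $h=\gcd(n,d)$. Then $G_L(n,N,n)$ is irreducible of dimension $n(d-n)+1-g$ and birational to $U(n,N)$. It is unirational, its invariant $\iota$ divides $h$, and it is rational if $h=1$.
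\end{proposition}

\begin{proof}
Let $V=\CC^n$. Given any reduced divisor $D$ of degree $d$ and a map $v$ as above, define $E$ by
$$
0\ra E^*\ra V^*\otimes\cO\ra\cO_D\ra0,
$$
where the last map is evaluation at a vector representing $v(P)$ for each $P\in D$. Then $V\subset H^0(E)$ and $\det E\simeq\cO(D)$. A subsystem of rank $n'$ has at most $n'$ sections and degree at most $d$. If it is proper and has exactly $n'$ sections, spanning $V'\subset V$, its degree is the number of points $P$ with $v(P)\subset V'$. This is at most $n'$, and $n'<n'd/n$. So $(E,V)\in G_L(n,d,n)$.

We recover $D$ as the degeneracy divisor of $V\otimes\cO\ra E$, and $v(P)$ as the kernel at $P$. The pairs $(D,v)$ modulo $\PGL_n$ therefore map injectively to $G_L(n,d,n)$. They depend on $nd-n^2+1$ parameters. By \cite[Theorem 5.6]{bgn}, $G_L(n,d,n)$ is smooth and irreducible of this dimension, so the map is an open immersion. The determinant is dominant because $d>g$. Taking a general fibre gives the first assertion.

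Let $F$ be the function field of $|N|$ and $\Spec R$ the generic divisor, so that $R$ is an \'etale $F$-algebra of dimension $d$. The generic fibre of $S(n,N)\ra|N|$ is open in the Weil restriction of $\PP^{n-1}_R$. Hence $S(n,N)$ is rational and $U(n,N)$ is unirational. By Lemma \ref{points}(i), the index of $b$ at the generic point of $U(n,N)$ divides $d$, and it also divides $n$. So the generic fibre of $S(n,N)\ra U(n,N)$ has a point over an extension of degree dividing $h$. This shows that $\iota$ divides $h$.

Finally, the generic fibre of $U(n,N)\ra|N|$ is birational to $\Gr(n,R)/R^*$, where $R^*$ is regarded as a torus over $F$, since both are rational quotients of $R^n$ by $\GL_n\times R^*$. The main theorem of \cite{fl} says that, for an \'etale algebra $R$ of dimension $d$, the Grassmannian $\Gr(n,R)$ is $R^*$-equivariantly birational to the product of $\Gr(h,R)$ and a projective space with trivial action. If $h=1$, the torus has a dense orbit in $\Gr(h,R)$, so the quotient is rational over $F$.
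\end{proof}

\section{A criterion for irrationality}

\noindent
In sections 4--6 we fix a prime power $q=p^r$.

Let $Y$ be a curve over $K$, let $F\supset K$ and let $\sigma\in\Gal(\Fb/F)$. We call an effective cycle $\sum m_PP$, with $P\in Y(\Fb)$, {\it $\sigma$-divisible} if it is fixed by $\sigma$ and
$$
\sum_{P\in O}m_P\equiv0 \pmod q
$$
for every orbit $O$ of $\sigma$. The image of such a cycle under any $\sigma$-equivariant map of sets is again $\sigma$-divisible.

By a {\it pair} $(Y,N)$ over $K$ we now mean a connected projective curve with at most nodes, together with a line bundle of degree divisible by $q$ such that $h^1(N)=0$. Let $\xi\in\Br F$ have order and index $q$. We consider two conditions.
\begin{itemize}
\item[(A)] No non-zero section of $N$ vanishes on a component of $Y$, and no member of $|N|(\Fb)$ has $\sigma$-divisible underlying cycle for any $\sigma\in\Gal(\Fb/F)$.
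\item[(S)] Some reduced divisor in $|N|(F)$, contained in the smooth locus of $Y$, splits $\xi$.
\end{itemize}

\begin{proposition}\label{crit}
Let $(X,N)$ be a pair with $X$ smooth which satisfies {\em (A)} over $F$. Suppose that the reduced divisors in $|N|(F)$ which split $\xi$ are Zariski dense. If $q$ divides $n$ and $n<\deg N$, then $p$ divides $\iota(U(n,N))$.
\end{proposition}

\begin{proof}
Write $U=U(n,N)$ and suppose that the conclusion is false. Then there are an open set $W\subset\bA^m_K$, a morphism $\varphi:W\ra U$ and a locally closed subvariety $Z\subset W$ which is finite \'etale of degree prime to $p$ over a dense open set $U'\subset U$. By the density hypothesis and Lemma \ref{points}(ii), there is a point $u_1\in U'(F)$ with $b(u_1)=\xi$. It lifts to a point $w_1\in Z(F_1)$ for some extension $F_1$ of $F$ of degree prime to $p$. The class $\xi$ still has order $q$ over $F_1$, and (A) still holds. We may therefore assume that $F_1=F$.

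Choose $w_0\in W(K)$. The map $x\mapsto\varphi((1-x)w_0+xw_1)$ is defined on an open subset of $\bA^1_F$ containing $0$ and $1$. Let $\eta$ be the $p$-primary part of the pull-back of $b$. Then
\begin{equation}\label{values}
\eta(0)=0\quad\mbox{and}\quad\eta(1)=\xi,
\end{equation}
the first equality because $\Br K=0$. By Lemma \ref{points}(i), there is a reduced divisor $D\in|N|(F(x))$ which splits $\eta$.

We claim that every residue of $\eta$ is killed by $q/p$. Suppose that this fails for the residue $\chi$ at a point $x_0\in\Fb$. Choose $\sigma\in\Gal(\Fb/F(x_0))$ such that $\chi(\sigma)$ has order at least $q$, and let $F_\sigma$ be the fixed field of $\sigma$. Put $z=x-x_0$ and extend scalars to $F_\sigma((z))$. Let $P$ be a closed point of $D$ over this field, with ramification index $e$ and residue degree $f$. The extension of degree $f$ of $F_\sigma$ is the fixed field of $\sigma^f$. Since $\eta$ vanishes at $P$, (B1) gives
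$$
ef\chi(\sigma)=e\chi(\sigma^f)=0.
$$
Hence $q$ divides $\deg P=ef$. As $F_\sigma((z))$ is complete, the $ef$ geometric points of $P$ specialise at $z=0$ into a single orbit of $\sigma$. The specialisation of $D$ is therefore a $\sigma$-divisible member of $|N|(\Fb)$. This contradicts (A) and proves the claim.

By (B2) and (B3), the class $(q/p)\eta$ is constant. Now (\ref{values}) gives $(q/p)\xi=0$, whereas $\xi$ has order $q$.
\end{proof}

Let $(Y,N)$ be a pair over $K$. Consider a flat projective deformation $\cY$ of $Y$ over $K[[t]]$ with smooth generic fibre, and an extension $\cN$ of $N$ to $\cY$. These always exist, since nodal curves can be smoothed and $H^2(\cO_Y)=0$. We call the generic fibre $(Y',N')$, regarded as a pair over $K'=K\{\!\{t\}\!\}$, a {\it smoothing} of $(Y,N)$. We allow $Y$ to be smooth already. Since $h^1(N)=0$, the module $H^0(\cN)$ is free and its formation commutes with base change.

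Put $F'=F\{\!\{t\}\!\}$. Then $\xi$ has order and index $q$ over $F'$, and the specialisation map
$$
\spe:Y'(\overline{F'})\ra Y(\Fb)
$$
is equivariant for $\Gal(\overline{F'}/F')=\Gal(\Fb/F)$.

\begin{lemma}\label{deform}
Let $(Y',N')$ be any smoothing of $(Y,N)$.
\begin{itemize}
\item[(i)] If $(Y,N)$ satisfies {\em (A)} over $F$, then $(Y',N')$ satisfies {\em (A)} over $F'$.
\item[(ii)] If $(Y,N)$ satisfies {\em (S)} over $F$, then the reduced divisors in $|N'|(F')$ which split $\xi$ are Zariski dense.
\end{itemize}
\end{lemma}

\begin{proof}
(i): A divisor $D'\in|N'|(\overline{F'})$ is defined by a section over some field $F_1((t^{1/m}))$ with $F_1/F$ finite. After scaling, this section is integral and has non-zero reduction $s_0$. Since $s_0$ vanishes on no component of $Y$, the zero scheme of the section is finite and flat over $F_1[[t^{1/m}]]$. So $\spe_*D'$ is the cycle of zeros of $s_0$. If $D'$ were $\sigma$-divisible, this cycle would be too.

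(ii): Let $s_0$ define a divisor $D$ as in (S). The zero scheme of any lifting of $s_0$ to $F[[t]]$ is finite \'etale over $F[[t]]$. It is therefore the disjoint union of the schemes $\Spec F(P)[[t]]$ for $P\in D$, and its generic fibre is reduced and splits $\xi$. The liftings form a coset of a lattice, so they are Zariski dense in the space of sections.
\end{proof}

\section{The case $d=g+1$}

\noindent
Define
$$
\gamma(q)=\begin{cases}p(p+1)&\mbox{if } r=1,\\ q&\mbox{if } r\ge2,\end{cases}
$$
so that $\gamma(q)\ge4$ and
\begin{equation}\label{cq}
c(q)=(q-1)\gamma(q)-q.
\end{equation}

\begin{lemma}\label{group}
Let $\gamma\ge\gamma(q)$ be a multiple of $q$. There is an action of a finite abelian group $H$ with two generators on a set $\Omega$ with $\gamma$ elements such that every orbit of $H$ has length $q$, while every element of $H$ has a cycle of length less than $q$.
\end{lemma}

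\begin{proof}
If $r\ge2$, take $H=\ZZ/p^{r-1}\times\ZZ/p$ and let $\Omega$ be a disjoint union of copies of $H$. If $r=1$, take $H=(\ZZ/p)^2$ and let $\Omega$ be a disjoint union of quotients of $H$ of order $p$, in which each of the $p+1$ quotients occurs. Every element of $H$ acts trivially on one of them.
\end{proof}

\begin{proposition}\label{pencil}
Let $\gamma\ge\gamma(q)$ be a multiple of $q$. There is a pair $(Y,N)$ over $\CC$, of arithmetic genus $\gamma-1$ and degree $\gamma$, such that
\begin{itemize}
\item[(i)] $(Y,N)$ satisfies {\em (A)} over every field $F\supset\CC$;
\item[(ii)] $(Y,N)$ satisfies {\em (S)} for some field $F\supset\CC$ and some $\xi\in\Br F$ of order and index $q$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $H$ and $\Omega$ as in Lemma \ref{group}. Since $H$ has two generators, there is a Galois extension $L$ of $\CC(x)$ with group $H$ which is unramified outside $0,1,\infty$. Let $Y_0\ra\PP^1$ be the smooth, possibly disconnected, covering of degree $\gamma$ associated with the $H$-set $\Omega$. Let $N_0$ be the pull-back of $\cO(1)$. Each component of $Y_0$ has degree $q$, and its genus $g_0$ satisfies
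$$
2g_0-2\le-2q+3(q-1)<q.
$$
Hence $h^1(N_0)=0$.

Suppose that we have a covering $Y_i\ra\PP^1$ with at most nodes, on which the pull-back $N_i$ of $\cO(1)$ has $h^1(N_i)=0$ and $h^0(N_i)>2$. Choose a section of $N_i$ which does not come from $\PP^1$. It takes different values at two points of a general fibre, for otherwise it would equal its trace divided by $\gamma$. Identify two such points, in an unramified fibre without nodes, to obtain $Y_{i+1}\ra\PP^1$. In the sequence
$$
0\ra H^0(N_{i+1})\ra H^0(N_i)\ra\CC\ra H^1(N_{i+1})\ra0,
$$
the map to $\CC$ is non-zero. So $h^1$ remains zero and $h^0$ drops by $1$.

After finitely many steps we reach a covering $\pi:Y\ra\PP^1$ such that $N=\pi^*\cO(1)$ has $h^0(N)=2$ and $h^1(N)=0$. The curve $Y$ is connected, because each connected component contributes at least $2$ to $h^0(N)$. Its arithmetic genus is $\gamma-1$ by Riemann--Roch. The members of $|N|$ are exactly the fibres of $\pi$, so no non-zero section vanishes on a component.

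(i): Suppose that the fibre over $w\in\PP^1(\Fb)$ is fixed by $\sigma$. If $w\notin\PP^1(\CC)$, the fibre is reduced and can be identified with $\Omega$ in such a way that $\sigma$ acts through an element of $H$. This element has a cycle of length less than $q$. If $w\in\PP^1(\CC)$, then $\sigma$ fixes every point of the fibre, and it suffices to find a point of multiplicity less than $q$. For $w=0,1,\infty$, the multiplicities are the cycle lengths of the local monodromy, which is again an element of $H$. Any other fibre contains at most one node and hence at least $\gamma-2>0$ points of multiplicity $1$. In no case is the fibre $\sigma$-divisible.

(ii): Apply Lemma \ref{cross} to $L/\CC(x)$. We obtain a field $F$ and a class $\xi_0\in\Br F$ of order $|H|$ which is split by $LF$. The class
$$
\xi=\frac{|H|}{q}\,\xi_0
$$
has order $q$. The fibre of $\pi$ over $x\in\PP^1(F)$ is reduced and lies in the smooth locus. Each of its points has residue field $(LF)^{H'}$ for some subgroup $H'$ of index $q$. Over this field $\xi_0$ is killed by $|H'|=|H|/q$. So the fibre splits $\xi$, and in particular $\xi$ has index $q$.
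\end{proof}

\section{Variation of the genus and the degree}

\noindent
To obtain linear systems of larger dimension, we attach tails. Let $T$ be a smooth complex curve of genus $e$, where $1\le e\le q-1$. A general line bundle $N_T$ of degree $q$ on $T$ is generated by its sections and has $h^1(N_T)=0$. Since $e\ge1$, we can choose $y\in T$ such that
\begin{equation}\label{nottors}
N_T\not\simeq\cO_T(qy).
\end{equation}
We call $(T,N_T,y)$ a {\it tail of genus $e$}.

Let $(X,N)$ be a pair over $K$, with $X$ smooth of genus $g$ and $\deg N=d$. Glue a point $x\in X(K)$ to $y\in T_K$, and glue $N$ to $N_T$. The resulting line bundle has $h^1=0$, since $y$ is not a base point of $N_T$. Let $(X',N')$ be any smoothing of this pair. It has genus $g+e$ and degree $d+q$.

\begin{proposition}\label{tail}
Suppose that $(X,N)$ satisfies {\em (A)} and {\em (S)} over $F$, and that some reduced divisor in $|N_T|(F)$ splits $\xi$. Then $(X',N')$ satisfies {\em (A)} and {\em (S)} over $F'=F\{\!\{t\}\!\}$.
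\end{proposition}

\begin{proof}
Choose sections of $N$ and $N_T$ over $F$ whose divisors are reduced and split $\xi$. They do not vanish at the $F$-rational points $x$ and $y$, because $\xi\ne0$. After scaling they glue, and (S) follows from Lemma \ref{deform}(ii).

For (A), suppose that $D'\in|N'|(\overline{F'})$ is $\sigma$-divisible. Write
$$
\spe_*D'=D_X+D_T+a\cdot(\mbox{node}),
$$
where $a\ge0$ and $D_X$, $D_T$ are effective and supported on $X\setminus\{x\}$, $T\setminus\{y\}$ respectively. Both $D_X$ and $D_T$ are $\sigma$-divisible. In particular their degrees are multiples of $q$.

Let $s$ be a section defining $D'$ over a field $F_1((t^{1/m}))$. The complement of $T$ in the total space of the deformation is smooth over $F_1[[t^{1/m}]]$, with irreducible special fibre $X\setminus\{x\}$. We can scale $s$ so that it is regular on this complement and non-zero on $X\setminus\{x\}$. Its restriction is then a rational section of $N$ whose divisor away from $x$ is $D_X$. The same argument applies to $T$. Comparing degrees, we obtain
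\begin{equation}\label{aspects}
N\simeq\cO\bigl(D_X+(d-\deg D_X)x\bigr),\quad N_T\simeq\cO\bigl(D_T+(q-\deg D_T)y\bigr).
\end{equation}
By (\ref{nottors}) and (\ref{aspects}), $D_T\ne0$, and so $\deg D_T\ge q$. Since $\deg D'=d+q$, this forces $\deg D_X\le d$. The divisor $D_X+(d-\deg D_X)x$ is therefore effective and belongs to $|N|(\Fb)$. It is $\sigma$-divisible, because $\sigma$ fixes $x$ and $q$ divides $d-\deg D_X$. This contradicts (A) for $(X,N)$.
\end{proof}

\begin{theorem}\label{thm}
Suppose that $q=p^r$ divides $n$ and $d$, that $n<d$ and that
$$
g<d\le qg-c(q).
$$
Then $p$ divides $\iota(G_L(n,N,n))$ for a very general complex pair $(X,N)$ of genus $g$ and degree $d$.
\end{theorem}

\begin{proof}
Put $m=d-g-1\ge0$. By (\ref{cq}), the upper bound on $d$ is equivalent to
$$
m\le(q-1)\,\frac{d-\gamma(q)}{q}.
$$
Let $l=\lceil m/(q-1)\rceil$. Since $(d-\gamma(q))/q$ is an integer, it is at least $l$. Hence $\gamma=d-ql$ is a multiple of $q$ with $\gamma\ge\gamma(q)$. Write
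$$
m=\sum_{i=1}^l(q-e_i)\quad\mbox{with}\quad1\le e_i\le q-1;
$$
we can take $e_i=1$ for $i<l$. Then
\begin{equation}\label{numbers}
\gamma+ql=d\quad\mbox{and}\quad\gamma-1+\sum_{i=1}^le_i=g.
\end{equation}

Take $(Y,N_Y)$, $F$ and $\xi$ from Proposition \ref{pencil} for this value of $\gamma$, and choose tails $(T_i,N_i,y_i)$ of genus $e_i$. Each $|N_i|$ contains a pencil without base points. Applying Lemma \ref{split} to these pencils in turn, we enlarge $F$ so that every $|N_i|(F)$ contains a reduced divisor which splits $\xi$. The order and index of $\xi$ are still $q$. Condition (S) is preserved, and (A) holds over the new field by Proposition \ref{pencil}(i).

Now smooth $(Y,N_Y)$, and then attach and smooth the tails one at a time, adjoining a new Puiseux variable at each step. By Lemma \ref{deform}, Proposition \ref{tail} and (\ref{numbers}), we obtain a smooth pair $(X_1,N_{X_1})$ of genus $g$ and degree $d$ over an algebraically closed field $K_1$. It satisfies (A) and (S) over a field $F_1\supset K_1$.

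Let $B$ be a smooth irreducible variety over $\overline\QQ$ carrying a family which contains all smooth curves of genus $g$ with all line bundles of degree $d$. For instance, take the relative Picard variety over the Hilbert scheme of pointed tricanonical curves. Our pair corresponds to a point of $B(K_1)$. Since $B$ is smooth, this point lifts to a $K_1[[t]]$-point whose generic point lies over the generic point of $B$: it suffices to lift \'etale coordinates to algebraically independent power series. This gives a smoothing $(X_2,N_{X_2})$ of $(X_1,N_{X_1})$. By Lemma \ref{deform} and Proposition \ref{crit}, $p$ divides $\iota(U(n,N_{X_2}))$.

The pair $(X_2,N_{X_2})$ is obtained from the geometric generic member of the family over $B$ by an extension of algebraically closed fields. So is every complex pair $(X,N)$ corresponding to a point of $B(\CC)$ outside the countably many proper subvarieties defined over $\overline\QQ$. Hence $p$ divides $\iota(U(n,N))$ for all these pairs. The theorem now follows from Proposition \ref{basic}.
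\end{proof}

\begin{cor}\label{iff}
Let $(X,N)$ be very general, with $2\le g<d$ and $2\le n<d$. Suppose that either
\begin{itemize}
\item[(a)] $n$ is prime and $d\le ng-n^3+2n$, or
\item[(b)] $d\le2g-4$ and $g\ge p^2+2p+2$ for every odd prime $p$ dividing $n$.
\end{itemize}
Then $\iota(G_L(n,N,n))$ and $\gcd(n,d)$ have the same prime factors. In particular, rationality, stable rationality and retract rationality of $G_L(n,N,n)$ are each equivalent to $\gcd(n,d)=1$.
\end{cor}

\begin{proof}
Apply Proposition \ref{basic} and Theorem \ref{thm} with $q=p$. In case (b), use the identity
$$
(pg-c(p))-(2g-4)=(p-2)(g-p^2-2p-2).\qedhere
$$
\end{proof}

\begin{cor}
With the numerical hypotheses of Theorem \ref{thm} and $X$ very general, $G_L(n,d,n)$ is not stably birational to the Jacobian of $X$.
\end{cor}

\begin{proof}
The general fibre of $\det:G_L(n,d,n)\ra\Pic^d(X)$ is unirational, and an abelian variety contains no rational curves. A birational map between $G_L(n,d,n)\times\PP^a$ and $\Pic^d(X)\times\PP^{a'}$ would therefore take general fibres over $\Pic^d(X)$ to general fibres. So $G_L(n,N,n)$ would be stably rational for general $N$.
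\end{proof}

\begin{rem}\label{limit}
If $q$ divides $d$ and $d\ge qg$, then $|N|$ contains a divisor of the form $qD_0$, and (A) fails for every smooth pair. This happens for all positive degrees on an elliptic curve, so we do not decide the rationality of the spaces considered in \cite{ln,ln2}. It also happens for $d=ng$, when $G_L(n,N,n)$ is birational to the whole moduli space of stable bundles with determinant $N$. Nor do we settle the degrees with $qg-c(q)<d<qg$, unless another prime power applies.
\end{rem}

\section{Brill--Noether loci}

\noindent
Let $B(n,N,n)$ be the locus of stable bundles $E$ of rank $n$ with $\det E\simeq N$ and $h^0(E)\ge n$, with its reduced structure. For $d\le ng$, its expected codimension in the moduli space of bundles with determinant $N$ is $n(ng-d)$. Its expected dimension is thus $n(d-n)+1-g$.

\begin{proposition}\label{bn}
Suppose $g\ge2$, $2\le n<d$ and $g<d\le ng$, and let $N$ be general. Then $G_L(n,N,n)$ is birational to an irreducible component of $B(n,N,n)$, and to an irreducible component of $G(\alpha;n,N,n)$ for every $\alpha>0$. The conclusions of Theorem \ref{thm} and Corollary \ref{iff} therefore hold for these components.
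\end{proposition}

\begin{proof}
It is shown in \cite{bgmmn} that, for $g\ge2$ and $2\le n<d$, the bundle $E$ is stable for general $(E,V)\in G_L(n,d,n)$. The stability inequalities are linear in $\alpha$, so such a system is $\alpha$-stable for all $\alpha>0$. Since stability is an open condition, this proves the assertion about $G(\alpha;n,N,n)$.

Let $E$ be constructed from $(D,v)$. The coboundary map of
$$
0\ra V\otimes\cO\ra E\ra E/(V\otimes\cO)\ra0
$$
sends a generator supported at $P\in D$ to $v(P)\otimes\kappa(P)\in V\otimes H^1(\cO)$, up to a non-zero scalar, where $\kappa$ is the canonical map of $X$. Tensors of this form span $V\otimes H^1(\cO)$. So $d\le ng$ general ones are independent, and $h^0(E)=n$ for general $(D,v)$. For general $N$, a dense open subset of $G_L(n,N,n)$ thus maps bijectively onto the set of bundles in $B(n,N,n)$ which have $h^0=n$ and are generically generated. This set is open in $B(n,N,n)$.
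\end{proof}

\section{An Example}

\noindent
In rank $2$ the component of Proposition \ref{bn} is the whole locus.

\begin{proposition}
Let $(X,N)$ be very general, with $g<d\le2g-4$. Then $B(2,N,2)$ is irreducible and unirational of dimension $2d-g-3$. It is rational if $d$ is odd. If $d$ is even, it is not stably rational, and every generically finite dominant rational map to it from a projective space has even degree.
\end{proposition}

\begin{proof}
By Corollary \ref{iff} and Proposition \ref{bn}, only irreducibility remains to be proved. A stable bundle which is generically generated by two sections comes from $G_L(2,N,2)$. Any other bundle in $B(2,N,2)$ is a non-trivial extension of $N\otimes L^{-1}$ by a line bundle $L$ with $h^0(L)\ge2$ and $\deg L=e<d/2$. By the Brill--Noether theorem, such extensions depend on at most
$$
(2e-g-2)+(d-2e+g-2)=d-4
$$
parameters. Every component of $B(2,N,2)$ has dimension at least $2d-g-3>d-4$, so these bundles do not fill a component.
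\end{proof}

\begin{ex}
Take $g=5$ and $d=6$. Then $|N|$ is a pencil, and $B(2,N,2)$ is birational to a fourfold fibred over $\PP^1$ in moduli spaces of six points on a line. Here $H=(\ZZ/2)^2$. The curve $Y$ of Proposition \ref{pencil} is formed from the three double coverings
$$
w^2=x,\qquad w^2=x-1,\qquad w^2=x(x-1)
$$
by identifying seven pairs of points. Every element of $H$ fixes two of the six sheets, which gives (A) for $q=2$. On the other hand, $H$ itself fixes no sheet, and over a suitable field the three quadratic extensions split a common quaternion division algebra, which gives (S). So, for very general $(X,N)$, this fourfold is unirational and not stably rational.

Attaching $g-5$ elliptic tails of degree $2$ gives the case $d=2g-4$. For every $g\ge5$ we obtain in this way a stably irrational Brill--Noether locus of codimension $8$ in the moduli space of stable bundles of rank $2$ with determinant $N$.
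\end{ex}

\begin{thebibliography}{99}

\bibitem{am} M. Artin and D. Mumford, Some elementary examples of unirational varieties which are not rational, {\it Proc. London Math. Soc.} 25 (1972), 75--95.

\bibitem{bb} M. Bolognesi and S. Brivio, Coherent systems and modular subvarieties of $SU_C(r)$, {\it Internat. J. Math.} 23 (2012).

\bibitem{bgn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mu\~noz and P. E. Newstead, Coherent systems and Brill--Noether theory, {\it Internat. J. Math.} 14 (2003), 683--733.

\bibitem{bgmmn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mercat, V. Mu\~noz and P. E. Newstead, On the geometry of moduli spaces of coherent systems on algebraic curves, {\it Internat. J. Math.} 18 (2007), 411--453.

\bibitem{ctp} J.-L. Colliot-Th\'el\`ene and A. Pirutka, Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 371--397.

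\bibitem{fl} M. Florence, G\'eom\'etrie birationnelle \'equivariante des grassmanniennes, {\it J. Reine Angew. Math.} 674 (2013), 81--98.

\bibitem{fr} M. Florence and Z. Reichstein, The rationality problem for forms of $\overline{M}_{0,n}$, {\it Bull. Lond. Math. Soc.} 50 (2018), 148--158.

\bibitem{gs} P. Gille and T. Szamuely, {\it Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{ho} N. Hoffmann, Rationality and Poincar\'e families for vector bundles with extra structure on a curve, {\it Int. Math. Res. Not.} (2007).

\bibitem{ks} A. King and A. Schofield, Rationality of moduli of vector bundles on curves, {\it Indag. Math.} 10 (1999), 519--535.

\bibitem{ln} H. Lange and P. E. Newstead, Coherent systems on elliptic curves, {\it Internat. J. Math.} 16 (2005), 787--805; arXiv:math/0411064.

\bibitem{ln2} H. Lange and P. E. Newstead, Hodge polynomials and birational types of moduli spaces of coherent systems on elliptic curves, {\it Manuscripta Math.} 130 (2009), 1--19; arXiv:0810.1425.

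\bibitem{sa} D. J. Saltman, Multiplicative field invariants, {\it J. Algebra} 106 (1987), 221--238.

\bibitem{vo} C. Voisin, Unirational threefolds with no universal codimension 2 cycle, {\it Invent. Math.} 201 (2015), 207--237.

\end{thebibliography}

\end{document}
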